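\documentclass[11pt, letterpaper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{{\tt h}}

\begin{document}
\title{On the Hardy number of a conformal map through Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a conformal map of the unit disk $\D$ fixing the origin, and let
$F_\alpha$ be the set where $|\psi|=\alpha$. Karafyllia proved that the Hardy
number of $\psi$ is the lower limit of $d_\D(0,F_\alpha)/\log\alpha$ as
$\alpha\to+\infty$, where $d_\D$ is the hyperbolic distance. We give a short proof
whose only tools are the Poisson inequality and Jensen's formula for a function
with at most one zero. The same argument yields the harmonic measure estimate
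$\omega_\D(0,F_{e\alpha})\le 3e^{-d_\D(0,F_\alpha)}$. It follows that the two
limits $L$ and $\mu$ studied by Poggi-Corradini and Karafyllia exist
simultaneously, which answers a question of Karafyllia.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note concerns the formula that recovers the Hardy number of a conformal map
from the hyperbolic distance to its level sets. Let $m$ be arc length on
$\T=\partial\D$, normalized so that $m(\T)=1$. For $p>0$, a holomorphic function
$f$ on $\D$ lies in the Hardy space $H^p(\D)$ when
\[
\|f\|_p^p:=\sup_{0<\rho<1}\int_\T|f(\rho\zeta)|^p\,dm(\zeta)<+\infty
\]
(see \cite[ch. 1]{Du}). The hyperbolic distance from the origin to a point
$z\in\D$ and to a set $E\subset\D$ is given by
\[
d_\D(0,z)=\log\frac{1+|z|}{1-|z|},\qquad d_\D(0,E)=\inf_{z\in E}d_\D(0,z).
\]
If $E$ is closed in $\D$ and $0\notin E$, let $\Omega$ be the component of
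$\D\setminus E$ that contains $0$. We write $\omega_\D(0,E)$ for the harmonic
measure of $E\cap\partial\Omega$ in $\Omega$, evaluated at $0$.

Throughout, $\psi$ is holomorphic and injective on $\D$, $\psi(0)=0$, and for
$\alpha>0$,
\[
F_\alpha=\{z\in\D:|\psi(z)|=\alpha\},\qquad d(\alpha)=d_\D(0,F_\alpha).
\]
We allow $\psi$ to be bounded, with $d(\alpha)=+\infty$ when $F_\alpha$ is empty.
The Hardy number, which goes back to Hansen \cite{Ha}, is
\[
\h(\psi)=\sup\{p>0:\psi\in H^p(\D)\}.
\]
Building on work of Ess\'en \cite{Es}, Kim and Sugawa \cite{KS} identified it with
the lower limit of $\log\omega_\D(0,F_\alpha)^{-1}/\log\alpha$. Karafyllia
\cite[Theorem 1.1]{K1} then obtained the following hyperbolic counterpart, and our
main purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
For every conformal map $\psi$ on $\D$ with $\psi(0)=0$,
\[
\h(\psi)=\liminf_{\alpha\to+\infty}\frac{d_\D(0,F_\alpha)}{\log\alpha}.
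\]
\end{theorem}

The proof in \cite{K1} combines the Kim--Sugawa formula, the Beurling--Nevanlinna
projection theorem and a theorem of Poggi-Corradini \cite{PC}. There are two other
known routes. One is the integral criterion of \cite{K2}, which is derived from
Yamashita's description of $H^p(\D)$ by an area integral \cite{Ya}. The other is
the classical criterion
\[
\psi\in H^p(\D)\iff\int_0^1\max_{|z|=r}|\psi(z)|^p\,dr<+\infty,
\]
whose sufficiency part is due to Prawitz \cite{Pr} (see also \cite{BGP}). On both
routes the real work lies in the quoted result. There, an integral mean of $\psi$
is converted by Green's formula into an area integral, which is then estimated on
the image domain.

The proof below quotes no criterion for membership in $H^p(\D)$. It involves no
derivative of $\psi$, no area integral and no harmonic measure. When
$|w|=\alpha$, the function $1-\psi/w$ has at most one zero, and that zero is on
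$F_\alpha$. Jensen's formula, averaged over $w$, turns this remark into
\begin{equation}\label{tail}
m\{\zeta\in\T:|\psi(\rho\zeta)|>e\alpha\}\le 3e^{-d(\alpha)},
\qquad \alpha>0,\ 0<\rho<1,
\end{equation}
and one integration in $\alpha$ gives the harder half of Theorem \ref{main}.

The ingredients are classical. Averaging Jensen's formula over a circle of values
is the idea behind H. Cartan's identity \cite[ch. 1]{Hay}, of which Lemma
\ref{jensen} is a special consequence. That identity was applied to integral means
by Baernstein \cite{Ba} and by Ess\'en, Shea and Stanton \cite{ESS}. The closest
results on the Hardy number are those of \cite{K2} and \cite{BC}, which use
circular means of the Green function. The easier half of Theorem \ref{main} is the
standard growth estimate for $H^p$ functions; compare \cite{CCR}. What we
contribute is the direct path to the theorem through \eqref{tail}.

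The same lemma also controls harmonic measure. Poggi-Corradini \cite{PC} observed
that $\omega_\D(0,F_\alpha)\ge\frac2\pi e^{-d(\alpha)}$, and Karafyllia \cite{K3}
showed that this cannot be reversed with any constant. It can be reversed once the
level is changed by a fixed factor. (For an earlier change of level, used by
Poggi-Corradini to compare two harmonic measures, see \cite{K4}.) Let
$\omega^*(\alpha)$ be the supremum of $\omega_\D(0,F)$ over the components $F$ of
$F_\alpha$, with $\omega^*(\alpha)=0$ if there are none.

\begin{theorem}\label{harm}
If $\alpha>\operatorname{dist}(0,\partial\psi(\D))$, then
\[
\frac2\pi e^{-d(\alpha)}\le\omega^*(\alpha)\le\omega_\D(0,F_\alpha)
\le 3e^{-d(\alpha/e)}.
\]
The last inequality holds for all $\alpha>0$.
\end{theorem}

\begin{corollary}\label{cor}
As $\alpha\to+\infty$, the three ratios
\[
\frac{\log\omega_\D(0,F_\alpha)^{-1}}{\log\alpha},\qquad
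\frac{d(\alpha)}{\log\alpha},\qquad
\frac{\log\omega^*(\alpha)^{-1}}{\log\alpha}
\]
have the same upper limit, and each has lower limit $\h(\psi)$. In particular, if
one of them has a limit in $[0,+\infty]$, then all three tend to $\h(\psi)$.
\end{corollary}

The limits of the first two ratios are called $L$ and $\mu$ in \cite{K1}. Theorems
1.2 and 1.3 of that paper say that the existence of $\mu$ implies that of $L$, and
that the converse holds exactly when the third ratio has upper limit $L$. Question
1.1 there asks whether this last condition is automatic. Corollary \ref{cor} shows
that it is, whenever $L$ exists. It also contains those two theorems and the
Kim--Sugawa formula for conformal maps.

Section \ref{s2} lists the textbook facts that we use, and Section \ref{s3}
contains the only lemma. Theorems \ref{main} and \ref{harm} and Corollary
\ref{cor} are proved in Section \ref{s4}.

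\section{Preliminaries}\label{s2}

\subsection{Means over circles}

Let $g$ be holomorphic on $\D$ and let $0<\rho<1$. If $g(0)=1$, Jensen's formula
\cite[Theorem 15.18]{Ru} reads
\begin{equation}\label{J}
\int_\T\log|g(\rho\zeta)|\,dm(\zeta)=\sum_{g(a)=0}\log^+\frac{\rho}{|a|},
\end{equation}
where zeros are repeated according to multiplicity and $\log^+=\max\{\log,0\}$.
For a linear function it becomes
\begin{equation}\label{J0}
\int_\T\log|1-b\eta|\,dm(\eta)=\log^+|b|,\qquad b\in\mathbb{C}.
\end{equation}
For any value of $g(0)$ and any $p>0$, the function $|g|^p$ is subharmonic, so it
lies below its Poisson integral \cite[ch. 1]{Du}. Bounding the Poisson kernel by
its maximum gives
\begin{equation}\label{P}
|g(z)|^p\le\frac{\rho+|z|}{\rho-|z|}\int_\T|g(\rho\zeta)|^p\,dm(\zeta),
\qquad |z|<\rho.
\end{equation}

\subsection{Harmonic measure}

Nothing in this subsection is needed for Theorem \ref{main}. Recall that
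$\omega_\D(0,E)$ increases with $E$. We use two further facts; see
\cite[ch. VI]{GM} for the first, and \cite[p. 43--44]{Ah} or \cite[p. 105]{GM} for
the second.

\begin{theorem}[Conformal invariance]\label{inv}
Let $\varphi$ map $\D$ conformally onto a bounded domain $\Omega$. Then the radial
limit $\varphi^*(\zeta)$ exists and lies on $\partial\Omega$ for almost every
$\zeta\in\T$. The harmonic measure in $\Omega$ at $\varphi(0)$ of a Borel set
$B\subset\partial\Omega$ equals $m\{\zeta:\varphi^*(\zeta)\in B\}$.
\end{theorem}

\begin{theorem}[Beurling--Nevanlinna]\label{BN}
Let $0<r<1$, and let $E$ be closed in $\D$ with $\{|z|:z\in E\}=[r,1)$. Then
\[
\omega_\D(0,E)\ge\frac2\pi\arcsin\frac{1-r}{1+r}.
\]
\end{theorem}

\section{An auxiliary lemma}\label{s3}

\begin{lemma}\label{jensen}
Let $f$ be a conformal map on $\D$ with $f(0)=0$. Suppose that $\alpha>0$,
$0<r\le1$, and $|f(z)|\ne\alpha$ whenever $|z|<r$. Then
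\[
\int_\T\log^+\frac{|f(\rho\zeta)|}{\alpha}\,dm(\zeta)\le\log\frac1r,
\qquad 0<\rho<1.
\]
\end{lemma}

\begin{proof}
Fix $\eta\in\T$. The function $1-\eta f/\alpha$ equals $1$ at the origin. Being
injective, it has at most one zero $a$, counting multiplicity. Such a zero
satisfies $|f(a)|=\alpha$, so $|a|\ge r$. Hence \eqref{J} gives
\[
\int_\T\log\Big|1-\eta\frac{f(\rho\zeta)}{\alpha}\Big|\,dm(\zeta)\le\log\frac1r.
\]
Integrate with respect to $dm(\eta)$. The integrand is bounded above on
$\T\times\T$, so we may perform the $\eta$-integration first. By \eqref{J0}, it
produces $\log^+(|f(\rho\zeta)|/\alpha)$.
\end{proof}

\section{Proofs}\label{s4}

Put $r_\alpha=\min\{|z|:z\in F_\alpha\}>0$, with $r_\alpha=1$ if $F_\alpha$ is
empty. Then $e^{-d(\alpha)}=(1-r_\alpha)/(1+r_\alpha)$, and therefore
\begin{equation}\label{three}
\min\Big\{1,\log\frac1{r_\alpha}\Big\}\le 3e^{-d(\alpha)}.
\end{equation}
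Indeed, the right side is at least $1$ when $r_\alpha\le1/2$, and at least
$(1-r_\alpha)/r_\alpha\ge\log(1/r_\alpha)$ when $r_\alpha\ge1/2$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $I=\liminf_{\alpha\to+\infty}d(\alpha)/\log\alpha$.

Suppose that $\psi\in H^p(\D)$. Letting $\rho\to1$ in \eqref{P}, we get
$\alpha^p\le e^{d_\D(0,z)}\|\psi\|_p^p$ for every $z\in F_\alpha$. Thus
$d(\alpha)\ge p\log\alpha-p\log\|\psi\|_p$, and so $I\ge p$. This proves
$I\ge\h(\psi)$.

For the reverse inequality, apply Lemma \ref{jensen} with $f=\psi$ and
$r=r_\alpha$. The integrand is nonnegative, and it exceeds $1$ where
$|\psi(\rho\zeta)|>e\alpha$. The measure of that set is thus at most
$\min\{1,\log(1/r_\alpha)\}$, and \eqref{three} gives \eqref{tail}. Now let
$0<p<q<I$, and choose $A>1$ such that $e^{-d(\alpha)}\le\alpha^{-q}$ for
$\alpha\ge A$. By \eqref{tail}, for every $\rho\in(0,1)$,
\begin{align*}
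\int_\T|\psi(\rho\zeta)|^p\,dm(\zeta)
&=pe^p\int_0^{+\infty}\alpha^{p-1}\,
m\{\zeta:|\psi(\rho\zeta)|>e\alpha\}\,d\alpha\\
&\le(eA)^p+3pe^p\int_A^{+\infty}\alpha^{p-q-1}\,d\alpha.
\end{align*}
The bound is finite and independent of $\rho$. Hence $\psi\in H^p(\D)$ for every
$p\in(0,I)$, so $\h(\psi)\ge I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harm}]
We begin with the last inequality, in the form
$\omega_\D(0,F_{e\alpha})\le3e^{-d(\alpha)}$ for $\alpha>0$. Let $\Omega$ be the
component of $\D\setminus F_{e\alpha}$ containing $0$. It is a component of
$\{|\psi|<e\alpha\}$, so it is simply connected by the maximum principle. Take a
Riemann map $\varphi:\D\to\Omega$ with $\varphi(0)=0$. By the Schwarz lemma,
$|\varphi(z)|\le|z|$, so Lemma \ref{jensen} applies to $f=\psi\circ\varphi$ with
$r=r_\alpha$. At each $\zeta$ with $\varphi^*(\zeta)\in F_{e\alpha}$, the integrand
in the lemma tends to $1$ as $\rho\to1$. Theorem \ref{inv} and Fatou's lemma give
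\[
\omega_\D(0,F_{e\alpha})=m\{\zeta:\varphi^*(\zeta)\in F_{e\alpha}\}
\le\log\frac1{r_\alpha}.
\]
Since harmonic measure is at most $1$, the claim follows from \eqref{three}.

The middle inequality holds by monotonicity. For the first one, which is
Poggi-Corradini's observation, we may assume that $F_\alpha\ne\emptyset$. Let $F$
be a component of $F_\alpha$ containing a point of modulus $r_\alpha$. The domain
$\psi(\D)$ is simply connected and omits a point of modulus less than $\alpha$, so
it does not contain the whole circle $|w|=\alpha$. Hence $\psi(F)$ is an open arc
of this circle, and $F$ is not compact. Since $F$ is connected and closed in $\D$,
it follows that $\{|z|:z\in F\}=[r_\alpha,1)$. By Theorem \ref{BN},
\[
\omega^*(\alpha)\ge\omega_\D(0,F)\ge\frac2\pi\arcsin e^{-d(\alpha)}
\ge\frac2\pi e^{-d(\alpha)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For all large $\alpha$, Theorem \ref{harm} gives
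\[
\frac{d(\alpha/e)-\log3}{\log\alpha}
\le\frac{\log\omega_\D(0,F_\alpha)^{-1}}{\log\alpha}
\le\frac{\log\omega^*(\alpha)^{-1}}{\log\alpha}
\le\frac{d(\alpha)+\log(\pi/2)}{\log\alpha}.
\]
Because $\log(\alpha/e)/\log\alpha\to1$, both outer expressions have the same
upper and lower limits as $d(\alpha)/\log\alpha$. So do the two inner ones. The
common lower limit is $\h(\psi)$ by Theorem \ref{main}.
\end{proof}

\end{document}
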